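# No Böhm Theorem by Value: Equivalence of Call-by-Value Normal Forms Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Böhm's theorem, two normal forms of the call-by-name λ-calculus are observationally equivalent exactly when they are η-convertible. We prove that the pure untyped call-by-value λ-calculus admits no effective counterpart: contextual equivalence of its finite normal forms is $\Pi^0_1$-complete. Hence it has no sound and complete recursively enumerable axiomatization. The result applies to Plotkin's calculus and to the value substitution calculus.

## 1. Introduction

Arrial, Guerrieri and Kesner [AGK24] derive confluence and factorization for call-by-name and call-by-value from a single calculus. Their motivation is that Böhm trees and contextual equivalence, among other notions, are still poorly understood by value. We show that for contextual equivalence the difference between the two paradigms cannot be removed.

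Call-by-value normal forms can contain stuck redexes. Writing $\mathsf{let}\ x=M\ \mathsf{in}\ N$ for $(\lambda x.N)M$, we call *normal forms* the terms $N$ given by

$$V::=x\mid\lambda x.N,\qquad N::=V\mid \mathsf{let}\ x=yV\ \mathsf{in}\ N .$$

They are normal in Plotkin's calculus [Plo75] and in its extension by permutation rules [CG14]. With $\mathsf{let}$ read as an explicit substitution, they are also normal in the value substitution calculus [AP12] used in [AGK24]. These calculi have the same contextual equivalence $\simeq$ [GPR17, AG22]. It identifies many distinct normal forms, since calls can be permuted or repeated. A call-by-value Böhm theorem would say exactly which ones.

**Previous results.**

- Paolini [Pao01] proved that distinct βη-normal forms are separable by value, extending [Böh68]. This does not cover stuck redexes.
- Eager normal form bisimilarity [Las05], call-by-value Böhm trees [KMP20] and net bisimilarity [ALF23] are sound for $\simeq$ but incomplete. The tree theory was recently extended to the Bang calculus [CCK26].
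- Complete normal form bisimulations exist for other languages, for instance with state [BLP19] and for call-by-value PCF [KLT23].
- Laird [Lai03, Lai05] gave fully abstract models of unary FPC and of the untyped call-by-value calculus. They do not decide equivalence of normal forms, because even $\lambda x.x$ denotes an infinite element.
- Loader proved that equivalence is undecidable in finitary PCF [Loa01] but decidable in unary PCF [Loa98]. The finite types of the pure calculus are of the unary kind, so his undecidability theorem does not apply.

To my knowledge, decidability of $\simeq$ on normal forms was open.

**Theorem.** *From any closed term $t$ one can compute closed normal forms $M_t,N_t$ such that $M_t\simeq N_t$ if and only if $t$ diverges. Contextual equivalence of closed normal forms is $\Pi^0_1$-complete.*

A $\Pi^0_1$-complete set is not recursively enumerable (r.e.), which gives the following.

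**Corollary.**
1. *No r.e. proof system proves exactly the valid equations between normal forms.*
2. *Every sound program equivalence that is r.e. on normal forms is already incomplete on normal forms. This includes any computable assignment of finite trees, modulo any r.e. equivalence of trees.*
3. *No computable translation of call-by-value normal forms into β-normal forms turns $\simeq$ into call-by-name observational equivalence (for head normalization).*

**Idea of the proof.** Guarding every application of $t$ by a variable $p$ gives a normalizing term, which simulates $t$ when $p$ is a sufficiently deep finite projection. The difficulty is to force a separating context to supply a real projection, of unbounded depth.

We use one fixed normal form as a verifier. The context supplies a toolkit for each level $n$ of a hierarchy of finite types. With a correct toolkit for level $n$, the verifier can enumerate a few higher levels (§3) and test equality there (§4, §5). This lets it check the toolkit for level $n+1$. It also checks that the context's own driver program will call the verifier again on that toolkit (§6).

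The ingredients include Berry's stability [Ber78], syntactic projections [MST96], and quantification over iterated power sets as in [Sta79]. Section 4 is a uniform version of Laird's idea of reducing unary types to first order. Apart from the standard facts recalled next, everything is proved here.

## 2. Preliminaries

Values are variables and abstractions. Closed terms are evaluated by weak left-to-right $\beta_v$-reduction. We write $M\lesssim N$ if every closing context that makes $M$ converge makes $N$ converge.

The preorder $\lesssim$ is a precongruence containing $\beta_v$-conversion. We use the **context lemma** [EHR92, Pit12]:

- For closed terms, $M\lesssim N$ iff, for all closed values $V_1,\dots,V_r$ with $r\ge0$, convergence of $MV_1\cdots V_r$ implies that of $NV_1\cdots V_r$.
- For open terms, $M\lesssim N$ iff this holds under every substitution of closed values.

Put $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $\Delta=\lambda wx.ww$. Let

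$$\bot=\lambda x.\Omega,\qquad \top=\lambda x.\Delta\Delta,\qquad M;N=(\lambda z.N)M\quad(z\text{ fresh}).$$

By the context lemma, divergent closed terms are equivalent to $\Omega$, values satisfy $V\simeq\lambda x.Vx$, and $\bot\lesssim V\lesssim\top$.

**Lemma 1 (stability).** *Let $P[-,-]$ be a closed term with two kinds of holes, and let $A,B$ be closed. If $P[A,\Omega]$ and $P[\Omega,B]$ converge, so does $P[\Omega,\Omega]$.*

*Proof.* Evaluate $P$, treating holes as inert non-values. Every step is a step of each instance, so evaluation is finite. If it stopped with a hole in evaluation position, one of the two given instances would diverge. So it reaches a value. ∎

### Projections

Types are $\sigma::=o\mid\sigma\to\sigma$, with depth $|o|=0$ and $|\sigma\to\tau|=1+\max(|\sigma|,|\tau|)$. Put $D_0=o$ and $D_{n+1}=D_n\to D_n$. For a value $\theta$, define

$$\pi^\theta_o=\lambda x.\theta,\qquad \pi^\theta_{\sigma\to\tau}=\lambda fx.\,\pi^\theta_\tau(f(\pi^\theta_\sigma x)).$$

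Write $\pi^\theta_n$ for $\pi^\theta_{D_n}$, and $\pi_n$ for $\pi^\bot_n$.

**Lemma 2.** *Let $\theta\in\{\bot,\top\}$.*

1. *$\pi^\theta_\sigma$ is idempotent, and $\pi^\bot_\sigma\lesssim I\lesssim\pi^\top_\sigma$.*
2. *If $m>|\sigma|$, then $\pi^\theta_m\circ\pi^\bot_\sigma\simeq\pi^\bot_\sigma\simeq\pi^\bot_\sigma\circ\pi^\theta_m$. In particular $\pi_n\lesssim\pi_{n+1}$.*
3. *Suppose a closed $M$ converges in $q$ steps. Obtain $M'$ by repeatedly replacing subterms $N$ by $\pi_mN$, with indices $m\ge q$. Then $M'$ converges.*

*Proof.* Parts 1 and 2 follow by induction on $\sigma$. The base case of 2 uses $\pi^\theta_m\bot\simeq\bot$ for $m\ge1$.

For 3, use induction on $q$. Projections converge on values, which settles $q=0$. Otherwise, the first redex $(\lambda x.B)V$ of $M$ appears in $M'$ as

$$(\pi_{m_1}(\cdots\pi_{m_r}(\lambda x.B')))\,V',$$

where $V'$ is closed and convergent. This is equivalent to

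$$\pi_{m_1-1}(\cdots\pi_{m_r-1}(B'[\pi_{m_r-1}(\cdots\pi_{m_1-1}V')/x])).$$

So $M'$ is equivalent to a term obtained in the same way from the reduct of $M$, with indices at least $q-1$. ∎

### Typed terms

We use simply typed terms with constants $\star:o$ and $\Omega:\sigma$ as a notation for untyped ones. The *interpretation* $M^\theta$ commutes with application, fixes variables and $\Omega$, and satisfies

$$\star^\theta=\theta,\qquad(\lambda x^\sigma.M)^\theta=\lambda x.(\lambda x.M^\theta)(\pi^\theta_\sigma x).$$

**Until the end of §4, $\theta$ is either $\bot$ or $\top$, and we omit it.** We write $=$ for $\simeq$.

An *element* of type $\sigma$ is a closed value fixed by $\pi^\theta_\sigma$, up to $\simeq$. Elements may occur as parameters in typed terms. By idempotence and induction on terms, every closed typed term diverges or equals an element of its type. By the context lemma, elements of $\sigma\to\tau$ are ordered pointwise on the elements of $\sigma$.

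A closed typed term is *pure* if it contains neither $\Omega$ nor parameters. Let $\mathrm{Tot}(o)$ be the set of convergent closed terms. Let $\mathrm{Tot}(\sigma\to\tau)$ consist of the convergent closed terms that map $\mathrm{Tot}(\sigma)$ into $\mathrm{Tot}(\tau)$. We call these terms *total*.

**Lemma 3.**
1. *A closed typed term without $\Omega$, whose parameters are total, is total.*
2. *For $m\ge|\sigma|$, the term $\pi^\top_\sigma$ maps $\mathrm{Tot}(\sigma)$ into $\mathrm{Tot}(D_m)$, and $\mathrm{Tot}(D_m)$ into $\mathrm{Tot}(\sigma)$. Hence $M^\top\in\mathrm{Tot}(D_m)$ for pure $M:\sigma$.*

*Proof.* By induction on $\sigma$, $\pi^\theta_\sigma$ preserves $\mathrm{Tot}(\sigma)$. Part 1 follows by induction on terms. The two inclusions of part 2 follow by simultaneous induction on $\sigma$, since $\top$ is total at every type. ∎

### Commands

Put $\Sigma=o\to o$, $\mathrm{Com}=\Sigma\to o$ and $\mathrm{Bool}=\Sigma\to\Sigma\to o$. Write $\langle M\rangle=\lambda z^o.M$ and $!k=k\star$.

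The type $\Sigma$ has two elements, $\mathbf0=\langle\Omega\rangle$ and $\mathbf1=\langle\star\rangle$. Lemma 1 gives:

**(S)** *The assignments in $\{\mathbf0,\mathbf1\}^r$ that make a term $P(k_1,\dots,k_r)$ converge are closed under pointwise minimum.*

Indeed, use one kind of hole where only the first assignment is $\mathbf1$, and the other where only the second is.

The type $\mathrm{Com}$ of *commands* has three elements:

$$\mathsf{abort}=\lambda k.\Omega\ <\ \mathsf{skip}=\lambda k.\,!k\ <\ \mathsf{exit}=\lambda k.\star .$$

Any closed term $C$ converges on the same members of $\{\mathbf0,\mathbf1\}$ as exactly one of these, its *behaviour*. We say that $C$ **holds** if its behaviour is $\mathsf{skip}$: that is, $C\mathbf1$ converges and $C\mathbf0$ diverges.

Write $C\triangleright M$ for $C\langle M\rangle$, associating to the right. Commands support the following logic.

- $C\wedge C'=\lambda k.\,C\triangleright C'k$ holds iff both $C$ and $C'$ hold.
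- $\mathsf{conv}(M)=\lambda k.(M;!k)$ holds iff $M$ converges.
- If $\mathsf{or}_W(C_1,\dots,C_r)=\lambda k.(W\langle C_1k\rangle\cdots\langle C_rk\rangle;\star)$ holds, then some $C_i$ holds. Otherwise no argument of $W$ would depend on $k$. Conversely, it holds if $C_i$ holds and $W=\lambda k_1\dots k_r.\,!k_i$.

Here $M$ and $W$ may be arbitrary closed untyped terms.

**Lemma 4 (persistence).** *If $C[\Omega]$ holds, then $C[B]$ holds for every closed $B$.*

*Proof.* $C[B]\mathbf1$ converges by monotonicity. If $C[B]\mathbf0$ converged, then Lemma 1, applied to it and to $C[\Omega]\mathbf1$, would make $C[\Omega]\mathbf0$ converge. ∎

Finally, put $\mathsf{tt}=\lambda kk'.!k$ and $\mathsf{ff}=\lambda kk'.!k'$. Write "if $B$ then $M$ else $N$" for $B\langle M\rangle\langle N\rangle$.

## 3. Checking a loop over a power set

A *list* is a nonempty sequence $A=(a_1,\dots,a_r)$ of tuples of pure terms, all of the same types $\vec\alpha$. It comes with a pure term $\mathsf{less}_A$ such that $\mathsf{less}_A\,a_i\,a_j$ is $\mathsf{tt}$ if $i<j$ and $\mathsf{ff}$ otherwise. Tuples are passed by currying. The *loop* of $A$ is

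$$\mathsf{for}_A=\lambda gk.\ g\,a_1\triangleright\cdots\triangleright g\,a_r\triangleright\,!k .$$

The *vector* of $g:\vec\alpha\to\mathrm{Com}$ is the sequence of behaviours of the $g\,a_i$. Vectors are ordered pointwise. Products of lists are ordered lexicographically, and their loops are obtained by nesting. Let $\mathbb B$ be the list $(\mathsf{ff},\mathsf{tt})$.

Formulas whose atoms $B$ are terms of type $\mathrm{Bool}$ are translated by

$$[B]=\lambda kk'.Bkk',\qquad[\neg\varphi]=\lambda kk'.[\varphi]k'k,$$
$$[\varphi\wedge\psi]=\lambda kk'.[\varphi]\langle[\psi]kk'\rangle k',\qquad[\forall x{\in}A.\varphi]=\lambda kk'.\mathsf{for}_A(\lambda xl.[\varphi]\,l\,k')\,k .$$

If the atoms behave as $\mathsf{tt}$ or $\mathsf{ff}$ on members of the lists, then $[\varphi]$ is the truth value of $\varphi$. Order and equality on $A$ are expressed with $\mathsf{less}_A$. We omit the brackets.

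Let $Y=\vec\alpha\to\mathrm{Bool}$. An element $y$ of $Y$ *represents* $s\subseteq A$ if $y\,a\,k\,k'$ equals $!k$ for $a\in s$ and $!k'$ for $a\in A\setminus s$. Put

$$\mathsf{norm}(y)=\lambda x.\ \exists x'{\in}A.\ (x'=x\wedge y\,x').$$

This term applies $y$ only to members of $A$. So it is the same element $\ulcorner s\urcorner$ for all $y$ representing $s$, and it represents $s$. Taking $y=\lambda x.\bigvee_{a\in s}x=a$ gives a pure term for $\ulcorner s\urcorner$. The code of a definable set $\{x\mid\varphi\}$ is $\mathsf{norm}(\lambda x.\varphi)$.

Let $\mathcal PA$ be the list of the codes $\ulcorner s\urcorner$, ordered as binary numerals. Thus $s<s'$ when the largest member of their symmetric difference lies in $s'$. This order is definable by a formula over $A$. So is the cyclic successor

$$\mathsf{succ}(s)=\{x\mid x\in s\ \text{xor}\ \forall x'{<}x.\ x'\in s\}.$$

The loop of $\mathcal PA$ will be supplied by the context, so we need to check it.

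**Lemma 5.** *There are typed terms $\mathsf{loop}(Q)$ and $\mathsf{verify}(Q)$, built in a fixed way from $\mathsf{for}_A$, $\mathsf{less}_A$ and a closed typed term $Q:(Y\to\mathrm{Com})\to\mathrm{Com}$, such that:*

1. *if $Q=\mathsf{for}_{\mathcal PA}$, then $\mathsf{verify}(Q)$ holds;*
2. *if $\mathsf{verify}(Q)$ holds, then $\mathsf{loop}(Q)=\mathsf{for}_{\mathcal PA}$.*

*Proof.* We first hide from $Q$ everything about its argument except its vector. Put

$$\begin{aligned}
\mathsf{ok}(y)&=\mathsf{for}_A\big(\lambda xl.\ y\,x\,\langle y\,x\,\mathbf1\,\mathbf0\rangle\langle y\,x\,\mathbf0\,\mathbf1\rangle;\ !l\big)\,\mathbf1,\\
\mathsf{filter}(g)&=\lambda yk.\ \mathsf{ok}(y);\ \big(\mathsf{for}_A(\lambda xl.\,y\,x\,l\,l)\triangleright g\,(\mathsf{norm}(y))\,k\big),\\
\mathsf{loop}(Q)&=\lambda gk.\ Q\,(\mathsf{filter}(g))\,k .
\end{aligned}$$

For $a\in A$, convergence of $y\,a\,k\,k'$ is a monotone Boolean function $\gamma_a$ of $k,k'$. By (S) it is not disjunction. There are three cases.

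- Some $\gamma_a$ is constantly false or is conjunction. Then $\mathsf{ok}(y)$ diverges, and $\mathsf{filter}(g)\,y=\mathsf{abort}$.
- Otherwise, if some $\gamma_a$ is constantly true, then $\mathsf{filter}(g)\,y=\mathsf{exit}$.
- Otherwise every $\gamma_a$ is a projection. Then $y$ represents some $s$, and $\mathsf{filter}(g)\,y$ behaves as $g\ulcorner s\urcorner$.

Hence $\mathsf{loop}(Q)\,g$ depends only on the vector of $g$ on $\mathcal PA$, and does so monotonically. Also $\mathsf{loop}(\mathsf{for}_{\mathcal PA})=\mathsf{for}_{\mathcal PA}$. Now put

$$\begin{aligned}
\mathsf{low}_s&=\lambda yl.\ \text{if }y<s\text{ then }!l\text{ else if }y=s\text{ then }\star\text{ else }\Omega,\\
\mathsf{high}_{s,k}&=\lambda yl.\ \text{if }y<s\text{ then }!l\text{ else if }y=s\text{ then }!k\text{ else }\star,\\
\mathsf{check}(s)&=\mathsf{conv}(\mathsf{loop}(Q)\,\mathsf{low}_s\,\mathbf0)\ \wedge\ \lambda k.\,\mathsf{loop}(Q)\,\mathsf{high}_{s,k}\,\mathbf1,\\
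\mathsf{verify}(Q)&=\mathsf{check}(\emptyset)\ \wedge\ \mathsf{loop}(Q)(\lambda s.\mathsf{check}(\mathsf{succ}(s)))\ \wedge\ \mathsf{loop}(Q)(\lambda s.\mathsf{skip}).
\end{aligned}$$

Part 1 follows by evaluation.

For part 2, suppose that $\mathsf{check}(s)$ holds and that the first entry other than $\mathsf{skip}$ in the vector of $g$ is at $s$.

- If that entry is $\mathsf{exit}$, the vector is above that of $\mathsf{low}_s$. So $\mathsf{loop}(Q)\,g=\mathsf{exit}$.
- If it is $\mathsf{abort}$, the vector is below that of $\mathsf{high}_{s,\mathbf0}$. So $\mathsf{loop}(Q)\,g=\mathsf{abort}$.

Thus $\mathsf{loop}(Q)$ is correct on such $g$.

Assume $\mathsf{verify}(Q)$ holds. If some check failed, the first failure would be at a successor $\mathsf{succ}(s)>s$. The vector of $\lambda s.\mathsf{check}(\mathsf{succ}(s))$ would then first differ from $\mathsf{skip}$ at $s$, where the check holds. By the previous paragraph the second conjunct would fail.

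So all checks hold, and $\mathsf{loop}(Q)$ is correct on every vector with an entry other than $\mathsf{skip}$. The third conjunct covers the remaining vector. ∎

## 4. Elements as vectors

Define lists $A_n$ of type $J_n$ by

$$A_0=(\star),\quad J_0=o,\qquad A_{n+1}=\mathcal P(A_n\times\mathbb B\times\mathbb B),\quad J_{n+1}=J_n\to\mathrm{Bool}\to\mathrm{Bool}\to\mathrm{Bool}.$$

A member of $A_{n+1}$ codes four subsets of $A_n$. We write it $\ulcorner S,E,F,F'\urcorner$. Note that $|J_n|\le n+5$. The construction in §6 relies on this depth growing at the same rate as that of $D_n$.

**Lemma 6.** *There are pure terms $\mathsf{obs}_n:D_n\to J_n\to\mathrm{Com}$ and $\mathsf{bld}_n:(J_n\to\mathrm{Com})\to D_n$ such that:*

1. *$\mathsf{bld}_n\,h$ depends only on the vector of $h$ on $A_n$, monotonically;*
2. *$\mathsf{bld}_n\,h$ diverges if that vector is constantly $\mathsf{abort}$;*
3. *$\mathsf{bld}_n(\mathsf{obs}_n\,x)=x$ for all elements $x$ of $D_n$.*

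*The terms for $n+1$ are built in a fixed way from those for $n$, from $\mathsf{for}_{A_n}$ and $\mathsf{less}_{A_n}$, and from the loop of $\mathcal P(A_n\times A_n)$.*

*Proof.* Take $\mathsf{obs}_0=\lambda xjk.\star$ and $\mathsf{bld}_0=\lambda h.\,h\star\mathbf1$.

For the inductive step let $A=A_n$. For $F\subseteq A$, put

$$\textstyle\prod_{j\in F}M=\mathsf{for}_A\big(\lambda jl.(\text{if }j\in F\text{ then }M\text{ else }\star);!l\big)\mathbf1 .$$

This converges iff $M$ converges for all $j\in F$. We use the same notation for other lists.

*Observing.* Define

$$\begin{aligned}
p(S,E,k)&=\lambda il.\ \text{if }i\in S\text{ then }!l\text{ else if }i\in E\text{ then }!k\text{ else }\star,\\
\Psi_{f,j}(h,k)&=\mathsf{obs}_n\,(f\,(\mathsf{bld}_n\,h))\,j\,k,\\
\mathsf{obs}_{n+1}&=\lambda fyk.\ \textstyle\prod_{j\in F}\Psi_{f,j}(p(S,E,k),\mathbf1)\ ;\ \prod_{j\in F'}\Psi_{f,j}(p(S,E,k),k),
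\end{aligned}$$

where membership in $S,E,F,F'$ is read from $y$.

*Building.* Given $w:J_{n+1}\to\mathrm{Com}$ and $j\in A$, put

$$\mathsf{ask}(S,i)=w\ulcorner S,\{i\},\{j\},\emptyset\urcorner,\qquad\mathsf{end}(S)=w\ulcorner S,\emptyset,\emptyset,\{j\}\urcorner .$$

For a sequence $i_1,\dots,i_r$ in $A$, let $S_q=\{i_1,\dots,i_q\}$. Its *script* is

$$\mathsf{ask}(S_0,i_1)\triangleright h\,i_1\triangleright\cdots\triangleright\mathsf{ask}(S_{r-1},i_r)\triangleright h\,i_r\triangleright\mathsf{end}(S_r)\,k .$$

A relation $\rho\subseteq A\times A$ determines a sequence: list its pairs lexicographically and keep the second components. Every sequence without repetitions arises in this way. The script of $\rho$ is computed by the single term

$$\mathsf{script}(w,j,\rho,h,k)=\mathsf{for}_{A\times A}\big(\lambda uil.\ \text{if }\rho\,u\,i\text{ then }\mathsf{ask}(S_{u,i},i)\triangleright h\,i\,l\text{ else }!l\big)\triangleright\mathsf{end}(S_\rho)\,k .$$

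Here $S_\rho$ is the set of second components of $\rho$, and $S_{u,i}$ is the set of second components of its pairs before $(u,i)$. Both are definable by formulas. Put

$$\mathsf{bld}_{n+1}=\lambda w.\ w\ulcorner\emptyset,\emptyset,\emptyset,\emptyset\urcorner\mathbf1\ ;\ \lambda x.\,\mathsf{bld}_n\Big(\lambda jk.\textstyle\prod_{\rho\in\mathcal P(A\times A)}\mathsf{script}(w,j,\rho,\mathsf{obs}_n\,x,k)\Big).$$

Property 2 is immediate. By property 1 for $n$, only $j\in A$ matters, so $w$ is used only through its vector. This gives property 1.

*Property 3.* Fix an element $f$ and $j\in A$. Let $w=\mathsf{obs}_{n+1}f$, $\Psi=\Psi_{f,j}$ and $p_S=p(S,\emptyset,\mathbf1)$. Then $\Psi(h,k)$ is monotone in the vector of $h$ and in $k$, and

$$\mathsf{ask}(S,i)\,k=\Psi(p(S,\{i\},k),\mathbf1),\qquad\mathsf{end}(S)\,k=\Psi(p_S,k).$$

We claim that $\Psi(h,k)$ converges iff all scripts converge. Inequalities below refer to vectors.

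Suppose a script diverges. Consider its first command other than $\mathsf{skip}$, or its final term if there is none. On the set $S$ of indices already passed, $h$ is $\mathsf{skip}$, so $h\le p_S$. One of the following occurs.

- $\mathsf{ask}(S,i)$ is $\mathsf{abort}$. Then $\Psi(p_S,\mathbf1)$ diverges.
- $\mathsf{ask}(S,i)$ is $\mathsf{skip}$ and $h\,i$ is $\mathsf{abort}$. Then $h\le p(S,\{i\},\mathbf0)$, and $\Psi(p(S,\{i\},\mathbf0),\mathbf1)$ diverges.
- $\mathsf{end}(S)k=\Psi(p_S,k)$ diverges.

In each case $\Psi(h,k)$ diverges.

Conversely, suppose that all scripts without repetitions converge. Take a maximal sequence without repetitions for which all the commands $\mathsf{ask}(S_{q-1},i_q)$ and $h\,i_q$ are $\mathsf{skip}$. Let $S$ be its set of members. Then $\Psi(p_S,k)$ converges.

Let $E$ consist of the $i\notin S$ for which $h\,i$ is not $\mathsf{exit}$, and extend the sequence by some $i\in E$. The extended script converges, so $\mathsf{ask}(S,i)$ is not $\mathsf{abort}$. It is not $\mathsf{skip}$ either: then $h\,i=\mathsf{skip}$ would contradict maximality, and $h\,i=\mathsf{abort}$ would contradict convergence.

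Hence $\Psi(p(S,\{i\},\mathbf0),\mathbf1)$ converges for every $i\in E$. Apply (S), with one variable for each $i\in E$ and one for $k$. It shows that $\Psi(p(S,E,\mathbf0),k)$ converges. Since $p(S,E,\mathbf0)\le h$, the claim follows.

Finally, $w\ulcorner\emptyset,\emptyset,\emptyset,\emptyset\urcorner=\mathsf{exit}$, so $\mathsf{bld}_{n+1}w$ converges. In $\mathsf{bld}_{n+1}\,w\,x$, the argument of $\mathsf{bld}_n$ sends $j\in A$ and $k$ to

$$\Psi_{f,j}(\mathsf{obs}_n\,x,k)=\mathsf{obs}_n(fx)\,j\,k .$$

So the result is $fx$. This uses property 3 for $n$ if $fx$ converges, and property 2 otherwise. ∎

## 5. An equality test

From now on, a typed term without a superscript stands for its $\bot$-interpretation.

We need to force an arbitrary untyped value to equal a given element exactly, including its divergences. Divergence cannot be tested directly. We therefore ask for a family $Z(k)$ whose divergences at $k=\mathbf0$ disappear at $k=\mathbf1$.

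Let $Z(k)$ and $Z'(k)$ be untyped terms with at most the free variable $k$. For a level $m$, put

$$\begin{aligned}
\mathsf{is}_{\mathsf{exit}}(Z,j)&=\mathsf{conv}(\mathsf{obs}_m\,Z(\mathbf0)\,j\,\mathbf0),\\
\mathsf{is}_{\mathsf{skip}}(Z,j)&=\lambda k.\,\mathsf{obs}_m\,Z(\mathbf0)\,j\,k,\\
\mathsf{is}_{\mathsf{abort}}(Z,j)&=\lambda k.\,\mathsf{obs}_m\,Z(k)\,j\,\mathbf1 .
\end{aligned}$$

These are commands, because $\mathsf{obs}_m$ projects its argument. If $\mathsf{is}_b(Z,j)$ holds, then $\mathsf{obs}_mZ(\mathbf0)\,j$ has behaviour $b$. Let $C_b(j)=\mathsf{is}_b(Z,j)\wedge\mathsf{is}_b(Z',j)$, and define

$$\mathsf{Eq}_m(Z,Z',W)=\mathsf{for}_{A_m}\big(\lambda j.\ \mathsf{or}_{Wj}(C_{\mathsf{exit}}(j),C_{\mathsf{skip}}(j),C_{\mathsf{abort}}(j))\big).$$

**Lemma 7.** *Suppose $Z'(\mathbf0)\simeq T$, where $T$ is an element (for $\theta=\bot$) of a type of depth less than $m$.*

1. *If $\mathsf{Eq}_m(Z,Z',W)$ holds for some closed $W$, then $Z(\mathbf0)\simeq T$.*
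2. *If $Z(\mathbf0)\simeq T$ and $Z(\mathbf1),Z'(\mathbf1)\in\mathrm{Tot}(D_m)$, then it holds for some closed value $W$.*

*Proof.* 1. Put $z=Z(\mathbf0)$. For each $j\in A_m$, some $C_b(j)$ holds. So $\mathsf{obs}^\bot_mz$ and $\mathsf{obs}^\bot_mT$ have the same vector. By Lemma 6(2,3) it is not constantly $\mathsf{abort}$, so $z$ converges.

The terms $\mathsf{obs}_m^\top$ and $j^\top$ arise from $\mathsf{obs}_m^\bot$ and $j^\bot$ by replacing $\Omega$ with $\Delta\Delta$. By persistence, $C_b(j)$ still holds after this replacement. So $\mathsf{obs}^\top_mz$ and $\mathsf{obs}^\top_mT$ also have the same vector. (The projection $\pi^\top_\Sigma$ converts $\mathbf0,\mathbf1$ to their $\top$-interpretations.)

Applying $\mathsf{bld}^\theta_m$ gives $\pi^\theta_mz\simeq\pi^\theta_mT$ for both $\theta$. By Lemma 2,

$$T\simeq\pi_m^\bot z\lesssim z\lesssim\pi_m^\top z\simeq T .$$

2. Let $b(j)$ be the behaviour of $\mathsf{obs}_mT\,j$. Then $C_{b(j)}(j)$ holds. For $b(j)=\mathsf{abort}$, this needs convergence of $\mathsf{obs}_mZ(\mathbf1)\,j\,\mathbf1$ and $\mathsf{obs}_mZ'(\mathbf1)\,j\,\mathbf1$, which follows from Lemma 3(1). Let $W\,j$ select branch $b(j)$, by a finite case analysis on $j$. ∎

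## 6. The reduction

### 6.1 The toolkit

Put $K_0=(\mathrm{Bool}\to o)\to o$ and $K_{n+1}=(\mathrm{Bool}\to o)\to K_n$, so that $|K_n|=n+5$. Define pure terms $\mathsf{key}_n:K_n$ and $\mathsf{cut}_n:\Sigma\to D_{n+1}\to D_{n+1}$ by

$$\mathsf{key}_0=\lambda q.\,q\,\mathsf{tt},\qquad\mathsf{key}_{n+1}=\lambda q.(q\,\mathsf{ff};\mathsf{key}_n),$$
$$\mathsf{cut}_0=\lambda ef.\,e,\qquad\mathsf{cut}_{n+1}=\lambda efx.\ \mathsf{cut}_n\,e\,(fx).$$

Write $\bar n$ for $\mathsf{key}_n^\bot$. Let $\mathsf{bar}_i(u)$ be the untyped term $\lambda l.\ u\,(\lambda x_1\dots x_i.\,l)\,\bot\cdots\bot$, with $i+1$ copies of $\bot$.

**Lemma 8.**
1. *For closed values $V_0,\dots,V_L$ there is a closed value $G$ with $G\,\bar n\simeq V_n$ for all $n\le L$.*
2. *$\pi_n\lesssim\mathsf{cut}_n^\bot\,\mathbf0\lesssim I\lesssim\mathsf{cut}_n^\top\,\mathbf1$.*
3. *If $u=I$, or if $u=\mathsf{cut}^\bot_n\,e$ with $i<n$, then $\mathsf{bar}_i(u)\,l$ converges iff $l\bot$ does. The term $\mathsf{bar}_n(\mathsf{cut}^\bot_n\,e)\,l$ converges iff $e\bot$ does.*

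*Proof.* 1. Consider $\bar n\,I\cdots I\,(\lambda b.\,b\,(\lambda z.M)(\lambda z.M'))$ with $i\le n$ copies of $I$. It converges iff $M$ does when $i=n$, and iff $M'$ does when $i<n$. Nesting these tests gives a term $\mathsf{case}(y,M_0,\dots,M_L)$ which, for $y=\bar n$, converges iff $M_n$ does. With a call-by-value fixed point combinator, define

$$\mathsf{sel}\,y\,u_0\cdots u_L\simeq\mathsf{case}(y,u_0I,\dots,u_LI)\ ;\ \lambda x.\,\mathsf{sel}\,y\,(\lambda z.u_0Ix)\cdots(\lambda z.u_LIx).$$

By induction on the number of further arguments and the context lemma, $\mathsf{sel}\,\bar n\,u_0\cdots u_L\simeq u_nI$. Take $u_n=\lambda z.V_n$.

2. Use induction on $n$ and Lemma 2(1,2). For $n=0$ the two cuts are $\lambda f.\bot$ and $\lambda f.\top$.

3. Unfold, using $\mathsf{cut}^\bot_{n+1}\,e\,V\,\bot\simeq\mathsf{cut}^\bot_n\,e\,(V\bot)$. ∎

For an untyped variable $g$, put $g_i=\pi^\theta_{K_i\to\mathrm{Com}}\,g$. Define

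$$\mathsf{run}_n^\theta=\lambda g.\,\big(\lambda e^\Sigma l^\Sigma.\ g_0\,\mathsf{key}_0\triangleright\cdots\triangleright g_n\,\mathsf{key}_n\triangleright\,!e\big)^\theta .$$

The outer abstraction is untyped, and $l$ is ignored. We have

$$\mathsf{run}_{n+1}^\theta\simeq\lambda g.\big(\lambda el.\ \mathsf{run}_n\,g\,\langle g_{n+1}\,\mathsf{key}_{n+1}\,e\rangle\,l\big)^\theta .$$

The *toolkit at level $n$* has ten *components* $c_n$:

- the typed identities on $D_n$, $J_n$ and $K_n$, whose interpretations are the projections at these types;
- $\mathsf{for}_{A_n}$, $\mathsf{less}_{A_n}$, $\mathsf{obs}_n$, $\mathsf{bld}_n$, $\mathsf{key}_n$, $\mathsf{cut}_n$ and $\mathsf{run}_n$.

**Lemma 9.** *Each $c_n^\bot$ is an element of a type of depth at most $n+7$. Each $c_n^\top$ lies in $\mathrm{Tot}(D_m)$ for $m\ge n+7$.*

*Proof.* The first nine components are pure and their types have depth at most $n+7$, so Lemma 3 applies.

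For $\mathsf{run}$, note that $\bot$ is fixed by every $\pi^\bot_\sigma$. By induction, $\bar\imath$ is therefore an element of $K_n$ for $i\le n$. So $\mathsf{run}_n^\bot$ is an element of $(K_n\to\mathrm{Com})\to\mathrm{Bool}$.

If $g\in\mathrm{Tot}(D_{m-1})$ and $\theta=\top$, all $g_i$ are total by Lemma 3(2). Then $\mathsf{run}_n^\top g$ is a total element of $\mathrm{Bool}$, hence lies in $\mathrm{Tot}(D_{m-1})$. ∎

### 6.2 Uniformity

Treat $D,J,K$ as new base types and the ten components as variables. By the definitions above, $c_{n+1}$ is given by a single term, independent of $n$, in these variables and two further loops. These are the loops of $\mathcal P(A_n\times\mathbb B\times\mathbb B)$ and $\mathcal P(A_n\times A_n)$.

Replace the two loops by terms $\mathsf{loop}(Q)$ from Lemma 5, with new variables $Q$. Iterate this construction nine times. We obtain fixed terms $c^{(1)},\dots,c^{(9)}$ in the components and in variables $Q_1,\dots,Q_{18}$. Let $\mathsf{Verify}$ be the conjunction of the eighteen corresponding commands $\mathsf{verify}(Q_i)$.

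Instantiate the base types and components at level $n$. Applying Lemma 5 successively gives, for either $\theta$:

**(U)** *$\mathsf{Verify}$ holds when the $Q_i$ are the true loops. Whenever it holds, $c^{(i)}=c_{n+i}$ for all $c$ and $1\le i\le9$.*

### 6.3 The verifier

The *unknowns* are the following free untyped variables:

- $\mathit{top}$, $X$ and $W$;
- $G_1,\dots,G_{18}$;
- $G_c$ for each component $c\neq\mathsf{run}$;
- $W_c$ and $W'_c$ for each component $c$.

Put $\theta_k=\lambda x.(k\bot;\mathit{top})$. Then $\theta_{\mathbf0}\simeq\bot$ always, and $\theta_{\mathbf1}\simeq\top$ when $\mathit{top}=\top$. The toolkit offered by the unknowns under a key $y$ is

$$\begin{aligned}
\mathsf{slot}_c(y,k)&=G_c\,y\,k\qquad(c\ne\mathsf{run}),\\
\mathsf{slot}_{\mathsf{run}}(y,k)&=\lambda g.\ \pi^{\theta_k}_{\mathrm{Bool}}\big(\lambda el.\ X\,k\,(G_{\mathsf{cut}}\,y\,\mathbf0\,e)\,g\,l\big).
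\end{aligned}$$

For a term $M$ as in §6.2, its *reading* $M[y,k]$ is the untyped term $M^{\theta_k}$, formed as follows.

- The projections at $D,J,K$ are the slots of the three identities.
- Each component variable $c$ becomes $\mathsf{slot}_c(y,k)$.
- Each $Q_i$ becomes $G_i\,y\,k$, projected to the type of $Q_i$.

If $\theta_k\simeq\theta$ and $\mathsf{slot}_c(y,k)\simeq c_n^\theta$ for all $c$, then $M[y,k]$ is equivalent to the $\theta$-interpretation of $M$ at level $n$. So (U) applies to it.

Let $t$ be a closed term. Let $t_p$ be obtained by replacing every application $MN$ in $t$ by $pMN$. By Lemma 2,

$$t\text{ converges}\iff t_{\pi_n}\text{ converges for some }n. \tag{1}$$

Define the following commands, where $k$ is the parameter of the families passed to $\mathsf{Eq}$:

$$\begin{aligned}
\mathsf{Init}&=\textstyle\bigwedge_c\mathsf{Eq}_9\big(\mathsf{slot}_c(\bar0,k),\ c_0^{\theta_k},\ W'_c\big),\\
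\mathsf{Step}(y)&=\mathsf{Verify}[y,\mathbf0]\ \wedge\ \textstyle\bigwedge_c\mathsf{Eq}^y\big(\mathsf{slot}_c(\mathsf{key}^{(1)}[y,\mathbf0],k),\ c^{(1)}[y,k],\ W_c\,y\big),\\
\mathsf{Halt}(y)&=\mathsf{conv}(t_p)\quad\text{with }p=\mathsf{slot}_{\mathrm{id}_D}(y,\mathbf0),\\
H&=\lambda y.\ \mathsf{or}_{Wy}(\mathsf{Halt}(y),\mathsf{Step}(y)),\\
\mathsf{Root}&=\mathsf{Init}\ \wedge\ \lambda l.(X\,\mathbf0\,I\,H\,l;\star).
\end{aligned}$$

Here $\mathsf{Eq}^y$ is the test of §5, written with $\mathsf{for}^{(9)}$ and $\mathsf{obs}^{(9)}$ and read at $[y,\mathbf0]$. The abstraction $\lambda y$ is untyped. Apart from the subterm $t_p$, the term $\mathsf{Root}$ does not depend on $t$.

**Proposition 10.** *The term $t$ converges iff some assignment of closed values to the unknowns makes $\mathsf{Root}$ hold.*

*Proof of "only if".* By (1), choose $L$ such that $t_{\pi_L}$ converges. Put $\mathit{top}=\top$. By Lemma 8(1), arrange that for all $n\le L$:

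- $G_c\,\bar n\simeq\lambda k.\,c_n^{\theta_k}$;
- $G_i\,\bar n\simeq\lambda k.\,\ell^{\theta_k}$, where $\ell$ is the true loop for $Q_i$ at level $n$.

Interpreting the typed parts with $\theta_k$, let

$$X=\lambda kugl.\ g_0\,\mathsf{key}_0\triangleright\mathsf{bar}_0(u)\triangleright\cdots\triangleright g_L\,\mathsf{key}_L\triangleright\mathsf{bar}_L(u)\triangleright\,!l .$$

If $u=\mathsf{cut}_n^\bot e$, then by Lemma 8(3) the barriers before the $n$-th are skipped, and the $n$-th acts as $!e$. Hence for all $c$, including $\mathsf{run}$, and all $n\le L$,

$$\mathsf{slot}_c(\bar n,\mathbf0)\simeq c_n^\bot,\qquad\mathsf{slot}_c(\bar n,\mathbf1)\simeq c_n^\top .$$

By Lemmas 9 and 7(2), suitable $W'_c$ make $\mathsf{Init}$ hold.

Let $n<L$. By (U), $\mathsf{Verify}[\bar n,\mathbf0]$ holds and $\mathsf{Eq}^{\bar n}$ is $\mathsf{Eq}_{n+9}$. Both families compared in its test for $c$ equal $c_{n+1}^\bot$ at $\mathbf0$ and $c_{n+1}^\top$ at $\mathbf1$. By the same lemmas, suitable values of $W_c\,\bar n$ make $\mathsf{Step}(\bar n)$ hold. Also $\mathsf{Halt}(\bar L)$ holds.

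Choose the $W_c$ and $W$ accordingly, by Lemma 8(1). Then $H\bar n$ holds for all $n\le L$. With $u=I$ all barriers are skipped, so $X\,\mathbf0\,I\,H$ holds.

*Proof of "if".* Suppose that $\mathsf{Root}$ holds and $t$ diverges. We prove the following by induction on $n$.

> $(E_n)$ For each $c$, a test $\mathsf{Eq}_m(\mathsf{slot}_c(\bar n,k),Z'(k),W'')$ holds for some $W''$, some $m>n+7$ and some $Z'$ with $Z'(\mathbf0)\simeq c_n^\bot$.

$\mathsf{Init}$ gives $(E_0)$. Assume $(E_n)$.

*The toolkit is correct.* By Lemmas 9 and 7(1),

$$\mathsf{slot}_c(\bar n,\mathbf0)\simeq c_n^\bot\quad\text{for all }c. \tag{2}$$

*The driver calls the verifier on $\bar n$.* In the test for $\mathsf{run}$, the first family contains $G_{\mathsf{cut}}\,\bar n\,\mathbf0$. By (2) we may replace this subterm by $\mathsf{cut}_n^\bot$. By persistence we may then replace it by $\mathsf{cut}_n^\top$, and the test still holds.

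Apply Lemma 7(1) to both versions. For both $\theta$ and all $e,l\in\{\mathbf0,\mathbf1\}$,

$$X\,\mathbf0\,(\mathsf{cut}_n^\theta\,e)\,H\,l\ \text{ converges}\iff(H\bar0\wedge\dots\wedge H\bar n)\,e\ \text{ converges}. \tag{3}$$

Since $\mathsf{Root}$ holds, $X\,\mathbf0\,I\,H\,\mathbf0$ diverges and $X\,\mathbf0\,I\,H\,\mathbf1$ converges. By Lemma 8(2), the left side of (3) therefore diverges for $\theta=\bot$ and $e=l=\mathbf0$. It converges for $\theta=\top$ and $e=l=\mathbf1$. Thus

$$H\bar0\wedge\dots\wedge H\bar n\ \text{ holds}. \tag{4}$$

*The verifier checks the next level.* By (2) and (1), $\mathsf{Halt}(\bar n)$ does not hold. So $\mathsf{Step}(\bar n)$ does. By (2) and (U), its tests are tests $\mathsf{Eq}_{n+9}$, with

$$\mathsf{key}^{(1)}[\bar n,\mathbf0]\simeq\overline{n+1},\qquad c^{(1)}[\bar n,\mathbf0]\simeq c_{n+1}^\bot .$$

This is $(E_{n+1})$, and the induction is complete.

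So (3) and (4) hold for every $n$. Since $X\,\mathbf0\,I\,H\,\mathbf1$ converges, Lemma 2(3) gives an $n$ for which $X\,\mathbf0\,\pi_n\,H\,\mathbf1$ converges. By Lemma 8(2), so does $X\,\mathbf0\,(\mathsf{cut}_n^\bot\mathbf0)\,H\,\mathbf1$. By (3), $(H\bar0\wedge\dots\wedge H\bar n)\,\mathbf0$ converges. This contradicts (4). ∎

## 7. Proof of the theorem

It remains to remove $\Omega$ and the redexes from $\mathsf{Root}$. Call a term *weakly typable* if it is simply typable when different occurrences of a free variable may receive different types.

**Lemma 11.** *From a weakly typable term one can compute an equivalent normal form.*

*Proof.* Rename the free occurrences apart and infer a simple typing. Undoing the renaming at the end preserves both normality and $\simeq$.

For typed normal forms $N,N'$ and $x:\sigma$, we compute a normal form of $\mathsf{let}\ x=N\ \mathsf{in}\ N'$ by induction on $\sigma$. First move the initial lets of $N$ outwards, which is valid by the context lemma. It remains to substitute the final value $V$ of $N$ into $N'$.

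We do this by an inner induction on $N'$. A redex appears only at $\mathsf{let}\ z=xU\ \mathsf{in}\ N''$, when $V=\lambda w.B$. After substituting in $U$ and $N''$, we substitute for $w$ in $B$ and bind the result to $z$. Both $w$ and $z$ have types smaller than $\sigma$, so the outer induction applies.

The lemma follows by induction on terms, since

$$MN\simeq\mathsf{let}\ f=M\ \mathsf{in}\ \mathsf{let}\ x=N\ \mathsf{in}\ \mathsf{let}\ z=fx\ \mathsf{in}\ z .\qquad∎$$

### Hardness

Let $\omega$ be a new variable. Let a prime denote replacement of every $\Omega$ by $\omega\omega$. We claim that $(\mathsf{Root}\,\mathbf0)'$ and $(\mathsf{Root}\,\mathbf1)'$ are weakly typable. Note that they contain neither $\top$ nor a fixed point combinator.

Give each of $o,D,J,K$ the simple type $D_{10}$.

- A free variable applied to typable arguments can be given any type. This covers $\omega\omega$ and all uses of the unknowns.
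- Consequently $\bot'$ and $\theta_k'$ can be given any arrow type. A projection at a base type can be given any type $\alpha\to\beta$ in which $\beta$ is an arrow type.
- Hence interpretations and readings of typed terms receive their expected types. In $\mathsf{run}_0$ and $\mathsf{run}^{(1)}$, give $g$ the type to which it is projected.
- In $t_p$, give every bound variable type $o$. Every application there has a free head variable.

The remaining case is the application of $\mathsf{obs}$ to a family $Z$ of a different type. There $Z$ is first passed to a projection of depth 9 over the base types. By induction on $d$, such a projection of depth $d$ has type $\alpha\to\beta$ whenever all atoms of $\alpha$ and $\beta$ lie at depth greater than $d$. All types built from $D_{10}$ meet this condition for $d=9$. This proves the claim.

Normalize $(\mathsf{Root}\,\mathbf1)';I$ and $(\mathsf{Root}\,\mathbf0)';I$ by Lemma 11. Abstract $\omega$ and the unknowns. This gives closed normal forms $M_t$ and $N_t$. By the context lemma, they are equivalent iff their bodies are equivalent under every substitution of closed values. There are two kinds of substitution.

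- If $\omega\omega$ converges, the bodies are equivalent. Indeed, $\mathsf{Root}'$ first applies $(\pi^\bot_\Sigma)'$ to its argument, and this sends $\mathbf0'$ and $\mathbf1'$ to equivalent values.
- If $\omega\omega$ diverges, the primes can be erased. The bodies are then inequivalent exactly when $\mathsf{Root}$ holds.

By Proposition 10, $M_t\not\simeq N_t$ iff $t$ converges.

### Upper bound

Let $N$ be a normal form whose free variables have been given types $D_i$. We compute a typed term $\lfloor N\rfloor_n:D_n$ that is equivalent to $\pi_nN$ whenever the variables denote elements of their types:

- $\lfloor V\rfloor_0=\star$;
- $\lfloor\lambda x.N\rfloor_{n+1}=\lambda x^{D_n}.\lfloor N\rfloor_n$;
- $\lfloor x\rfloor_{n+1}=\lfloor\lambda z.\mathsf{let}\ r=xz\ \mathsf{in}\ r\rfloor_{n+1}$;
- $\lfloor\mathsf{let}\ x=yV\ \mathsf{in}\ N\rfloor_n$ is $\Omega$ if $y:D_0$, and is $(\lambda x^{D_i}.\lfloor N\rfloor_n)(y\lfloor V\rfloor_i)$ if $y:D_{i+1}$.

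The recursion on variables terminates, because the sum of the subscript and the depth of the variable's type decreases. Each clause is correct by the definition of $\pi_n$.

By the context lemma and Lemma 2, closed normal forms $M,N$ are inequivalent iff $\pi_nM\not\simeq\pi_nN$ for some $n$. By Lemma 6, this holds iff there are $n$, $j\in A_n$ and $k\in\{\mathbf0,\mathbf1\}$ such that exactly one of

$$\mathsf{obs}_n\lfloor M\rfloor_n\,j\,k,\qquad\mathsf{obs}_n\lfloor N\rfloor_n\,j\,k$$

converges.

Convergence of these closed typed terms is decidable. Replace $\Omega$ by $\omega\omega$ in the interpretation and apply Lemma 11. The result is either a value or begins with a call to $\omega$, and in the second case it diverges for $\omega=\bot$.

So inequivalence is r.e., and equivalence of closed normal forms is $\Pi^0_1$-complete. ∎

## 8. Scope

The theorem concerns call-by-value contexts. The embedding of [AGK24] preserves normal forms, but the Bang calculus has additional contexts, and I make no claim about its own contextual equivalence. The theorem also leaves room for non-effective characterizations of $\simeq$, such as Laird's model.
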